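\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}
\title{Four Bends Are Necessary and Sufficient for Three-Dimensional Orthogonal Drawing\\ in Optimal Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study crossing-free drawings of graphs of maximum degree six in the three-dimensional grid, with points for vertices and axis-parallel polygonal paths for edges. The worst-case volume of these drawings has long been known to be $\Theta(n^{3/2})$, and it was known that this volume can be attained with seven bends per edge. We show that the right number is four. Every $n$-vertex graph of maximum degree six has a drawing with four bends per edge in a cube of side $O(\sqrt n)$, while for almost every 6-regular graph, all drawings with three bends per edge have volume at least $n^{8/5-o(1)}$. When the volume is unrestricted, we show that two bends per edge suffice for almost every 6-regular graph, and for every graph of maximum degree six and large girth.
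\end{abstract}

\section{Introduction}

Place the vertices of a graph at distinct points of $\mathbb Z^3$, and draw each edge as a simple path along grid lines, so that no path runs through a vertex and two paths meet only at common endpoints. We call the result a \emph{drawing}. The maximal straight parts of the paths are its \emph{segments}, and consecutive segments of a path meet at a \emph{bend}. A \emph{$b$-bend drawing} has at most $b$ bends on each edge. The \emph{volume} of a drawing is the number of grid points in its bounding box. An edge can leave a vertex in only six directions, called \emph{ports}, so only graphs of maximum degree at most six can be drawn.

We ask how few bends such a drawing can have, and how few it can have if it must also be small. Three lines of earlier work lead to these questions.

\begin{itemize}
\item
By the work of Kolmogorov and Barzdin~\cite{KB}, the worst-case volume for $n$-vertex graphs is $\Theta(n^{3/2})$. Eades, Stirk, and Whitesides~\cite{EStW} attained this volume with 16 bends per edge. Eades, Symvonis, and Whitesides~\cite{ESW} reduced the number to seven, and began the study of the trade-off between bends and volume. As far as we know, every construction with fewer bends has needed polynomially more space: $O(n^2)$ for six, five, or four bends~\cite{ESW,CGJW,BJSW}, and $O(n^3)$ for three~\cite{ESW,PT,WoodDiag}. We know of no earlier proof that any such increase is necessary. Optimal volume bounds are also known for the different model in which vertices are boxes~\cite{BTW}.

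\item
The \emph{2-bends problem} asks whether every simple graph of maximum degree six has a 2-bend drawing, of any volume~\cite{ESW,DO,WoodLB}. Wood~\cite{WoodGP} proved this for maximum degree five. For 6-regular graphs, 2-bend drawings have been found in individual cases: $K_7$, $K_{2,2,2,2}$, $K_{3,3,3}$, and $K_{6,6}$ (see~\cite{DO}).

\item
Eppstein~\cite{Epp} studied \emph{$xyz$ graphs}, cubic graphs drawn with no bends but with crossings permitted, in which each axis-parallel line contains zero or two vertices. He showed that these graphs are described by three families of disjoint cycles, and that one may take as the coordinates of a vertex the indices of the three cycles through it. The cycles must have a special intersection pattern, and deciding whether they exist is NP-complete. Our starting point is that an approximate version of these coordinates exists for every three families of cycles.
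\end{itemize}

\section{New results}

Graphs are simple unless we say otherwise. A property holds for \emph{almost every} 6-regular graph if the proportion of labeled $n$-vertex 6-regular graphs that have it tends to one.

\begin{itemize}
\item Every graph of maximum degree at most six has a 4-bend drawing in a cube of side $O(\sqrt n)$, and we can find one in expected polynomial time (Theorem~\ref{thm:four}).
\item For every $\beta<8/5$, almost every 6-regular graph has no 3-bend drawing of volume at most $n^\beta$ (Theorem~\ref{thm:three}). Thus four is exactly the number of bends per edge needed for optimal volume.
\item Almost every 6-regular graph has a 2-bend drawing, as does every graph of maximum degree at most six and girth at least 302 (Theorem~\ref{thm:two} and Corollary~\ref{cor:two}). We do not settle the 2-bends problem for all graphs.
\end{itemize}

\section{Approximate $xyz$ coordinates}

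In an $xyz$ graph, each coordinate is constant on the cycles of one family, and any two coordinates nearly determine a vertex. These requirements conflict when the cycles are few and long. We keep the second one, and let each coordinate drift slowly along its cycles.

We choose the drift one scale at a time. The idea of refining random delays by repeated use of the local lemma comes from the packet routing theorem of Leighton, Maggs, and Rao~\cite{LMR}. We need two standard facts about independent random variables. The \emph{local lemma} states that if each of a finite set of events has probability at most $p$, and shares variables with at most $D$ others, where $ep(D+1)\le1$, then some outcome avoids all the events. Moser and Tardos~\cite{MT} give an efficient algorithm for finding it. \emph{McDiarmid's inequality}~\cite{McD} states that if changing the $s$th variable changes $X$ by at most $c_s$, then $\Pr[X\ge \mathrm EX+\lambda]\le\exp(-2\lambda^2/\sum c_s^2)$ for $\lambda>0$.

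\begin{lemma}
\label{lem:spread}
There is a constant $K$ with the following property. For any three permutations $\sigma_x,\sigma_y,\sigma_z$ of an $n$-element set $V$, there are functions $f_x,f_y,f_z:V\to\{0,\dots,L-1\}$, with $L<2\sqrt n$, such that
\begin{enumerate}
\item $|f_i(\sigma_i(v))-f_i(v)|\le12$ for all $i$ and $v$, and
\item for $i\ne j$, the map $v\mapsto(f_i(v),f_j(v))$ takes each value at most $K$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be the least power of two that is at least $\sqrt n$. The \emph{zigzag order} of a cycle $c_0c_1\dots c_{\ell-1}$ is $c_0,c_{\ell-1},c_1,c_{\ell-2},\dots$; neighbors on the cycle are at most two positions apart in it. Define the \emph{$i$th order} of $V$ by concatenating the zigzag orders of the cycles of $\sigma_i$.

For each $i$ we maintain a power of two $t_i\le L$ and a function $g_i:V\to\mathbb R$. Let $I_i(v)$ be the set of residues modulo $L$ of the $t_i$ integers in $[g_i(v),g_i(v)+t_i)$. We preserve two invariants.
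\begin{itemize}
\item[(A)] From each element of the $i$th order to the next, $g_i$ increases by an amount in $[1,3]$.
\item[(B)] For $i\ne j$ and all residues $p,q$, the set $U_{ij}(p,q)=\{v: p\in I_i(v),\ q\in I_j(v)\}$ has at most $\rho t_it_j$ elements, where $1\le\rho\le2$.
\end{itemize}
Initially $t_i=L$, $\rho=1$, and $g_i(v)$ is twice the position of $v$ in the $i$th order.

Let $t_0$ be a large constant. While the largest of the three numbers, $t=t_i$, exceeds $t_0$, we halve it. Thus the other two always equal $t$ or $t/2$. We will show that one such step can be made while changing each increment of $g_i$ by at most $t^{-1/4}$, and multiplying $\rho$ by $1+t^{-1/8}$. For large $t_0$ we have $\sum t^{-1/4}\le1$ and $\prod(1+t^{-1/8})^3\le2$, where $t$ ranges over the powers of two exceeding $t_0$. So the invariants will hold throughout.

Let $m=\lceil t^{1/4}\rceil$. Cut the $i$th order into \emph{runs} of $tm$ consecutive elements, and group these into \emph{blocks} of $m$ consecutive runs, padding the last block with dummy elements. For each block $b$, choose one of its runs $\tau_b$, and for each block boundary choose a number in $\{0,t/2\}$. Write $\xi_b$ and $\xi_{b+1}$ for the numbers at the two ends of block $b$. All choices are uniform and independent. On block $b$, let $\delta$ equal $\xi_b$ before the run $\tau_b$, equal $\xi_{b+1}$ after it, and equal $\xi_b+(\xi_{b+1}-\xi_b)s/(tm)$ at its $s$th element. Replace $g_i$ by $g_i+\delta$ and $t_i$ by $t/2$.

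Each increment changes by at most $1/(2m)$. Since $0\le\delta\le t/2$, each new set $I_i(v)$ is a subset of the old one. Conditional on $v$ not lying in a chosen run, it is the first or second half of the old one with equal probability. So each residue in $I_i(v)$ survives with probability at most $1/2+1/m$.

Fix $j\ne i$ and $p,q$. Let $U$ be the old set $U_{ij}(p,q)$, so that $|U|\le\rho tt_j\le2t^2$, and let $X$ be the size of the new one. We must avoid the event $X>\rho(1+t^{-1/8})tt_j/2$. For large $t$, this event implies
\[
X-\mathrm EX\ \ge\ \rho tt_j\bigl(t^{-1/8}/2-1/m\bigr)\ \ge\ t^{15/8}/8.
\]
Let $n_b$ be the number of elements of $U$ in block $b$. Their old $g_i$-values lie in translates of $(p-t,p]$ by multiples of $L$. By (A), each translate holds at most $t$ of these values, and the values on a block span a range of length at most $3tm^2$. Since $t\le L$, this range meets at most $3m^2+2$ translates. Hence $n_b\le5tm^2$. Changing $\tau_b$ changes $X$ by at most $n_b$, and changing $\xi_b$ changes it by at most $n_{b-1}+n_b$. The squares of these bounds sum to at most
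\[
5\sum_b n_b^2\ \le\ 25tm^2|U|\ =\ O(t^{7/2}).
\]
By McDiarmid's inequality the event has probability $\exp(-\Omega(t^{1/4}))$.

The event depends on at most $3|U|\le6t^2$ variables. Each variable affects at most $2tm^2$ elements, and each element lies in at most $2t^2$ of the sets $U$. So each event shares variables with $t^{O(1)}$ others, and for large $t_0$ the local lemma lets us avoid all of them. This completes the halving step.

When no $t_i$ exceeds $t_0$, let $f_i(v)$ be the position of $\lceil g_i(v)\rceil\bmod L$ in the zigzag order of the cycle $0,1,\dots,L-1$. This residue belongs to $I_i(v)$, so (B) gives the second conclusion with $K=2t_0^2$. By (A), the residues of $v$ and $\sigma_i(v)$ are at cyclic distance at most six, which gives the first.
\end{proof}

\section{Drawing with four bends}
\label{sec:four}

As in~\cite{ESW}, we begin by covering the graph with three families of cycles. Using Euler tours, orient the edges so that every vertex has in-degree and out-degree at most three. By K\"onig's edge coloring theorem, applied to the bipartite graph of tails and heads, we can color the edges $x$, $y$, and $z$ so that each vertex has at most one incoming and one outgoing edge of each color. There are then permutations $\sigma_x,\sigma_y,\sigma_z$ such that every edge of color $i$ goes from some vertex $u$ to $\sigma_i(u)$.

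Lemma~\ref{lem:spread} makes each edge short in the direction of its color. We will use this short direction to pass between the two long ones.

\begin{theorem}
\label{thm:four}
Every $n$-vertex loopless multigraph of maximum degree at most six has a 4-bend drawing in a cube of side $O(\sqrt n)$. Such a drawing can be found in expected polynomial time.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:spread} to the three permutations. Call two vertices $u\ne w$ \emph{close} if $|f_i(u)-f_i(w)|\le24$ for at least two axes $i$. Each vertex is close to fewer than $M=3\cdot49^2K$ others, so we can greedily choose numbers $c(v)\in\{0,\dots,M-1\}$ that differ on close vertices. Place $v$ at the point with coordinates
\[
v_i=3\bigl(Mf_i(v)+c(v)\bigr).
\]
One coordinate $v_j$ determines both $f_j(v)$ and $c(v)$. Therefore:
\begin{equation}
\label{eq:sep}
\text{if $u_j=w_j$ and $|f_i(u)-f_i(w)|\le24$ for some $i\ne j$, then $u=w$.}
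\end{equation}
In particular, the vertices have distinct positions.

Route an edge of color $z$ from $u$ to $v$ through the points
\[
u,\ \ (u_x,u_y+s,u_z),\ \ (v_x,u_y+s,u_z),\ \ (v_x,u_y+s,v_z+s'),\ \ (v_x,v_y,v_z+s'),\ \ v,
\]
where $s,s'\in\{-1,1\}$. Set $s'=1$ if $u_z>v_z$, and $s'=-1$ otherwise. Treat the other colors in the same way, permuting the axes cyclically. The two $y$-ports of $u$ are needed only by its outgoing edge of color $z$ and its incoming edge of color $y$. The sign for the latter has just been specified, and we choose $s$ so that the two edges use different ports.

By (\ref{eq:sep}) we have $u_x\ne v_x$, so all five segments have positive length. Call the first and fifth \emph{stubs}, the second and fourth \emph{tracks}, and the third a \emph{riser}. Each track is attached by a stub to one port of one vertex, its \emph{owner}. Number the axes cyclically. On a track parallel to axis $i$, coordinate $i+1$ is nonzero modulo 3 and coordinate $i+2$ is zero modulo 3. On a riser parallel to axis $i$, the reverse holds.

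It follows that no track or riser contains a vertex, that perpendicular tracks are disjoint, that perpendicular risers are disjoint, and that a track and a riser parallel to it are disjoint. If two tracks lie on one line, their owners agree in two coordinates, and are equal by (\ref{eq:sep}). The tracks then use the same port, so they are the same track.

Now consider the riser of the edge displayed above. Let $J$ be the closed interval with endpoints $u_z$ and $v_z$. Each $z$-coordinate on the riser is within distance one of $J$, and the values $f_z(u)$ and $f_z(v)$ differ by at most 12. There are three remaining ways in which it might meet a track or riser. In each we use the fact that vertex coordinates are multiples of three.
\begin{itemize}
\item It meets an $x$-parallel track with owner $w$. Then $w_y=u_y$ and $w_z\in J$, so $w=u$ by (\ref{eq:sep}). The track has $y$-coordinate $u_y+s$, and is the first track of the same edge.
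\item It meets a $y$-parallel track with owner $w$. Then $w_x=v_x$ and $w_z\in J$, so $w=v$. By the choice of $s'$, the riser does not reach height $v_z-s'$. So the track is the second track of the same edge.
\item It meets the riser of a $z$-colored edge from $u'$ to $v'$. Then $u'_y=u_y$, and the intervals $J$ of the two edges intersect. Hence $|f_z(u)-f_z(u')|\le24$, so $u=u'$ and the edges are the same.
\end{itemize}
The other colors are symmetric. The only grid points on a stub are its vertex and an end of its track, so stubs create no further intersections. We therefore have a drawing, and all its coordinates lie between $-1$ and $3ML$.

The proof of Lemma~\ref{lem:spread} applies the local lemma $O(\log n)$ times, each time to $O(n)$ events that can be tested in polynomial time. The algorithm of Moser and Tardos gives the time bound.
\end{proof}

\section{Volume of three-bend drawings}

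We will show that a small 3-bend drawing of a typical graph can be described with too few bits. Such a drawing has many long segments. With only three bends per edge, many pairs of long segments must meet at right angles, and the points where they do so are cheap to describe.

We use the following standard facts about the pairing model of random regular graphs~\cite{Wor}. It produces a simple graph with probability bounded away from zero, every simple graph is equally likely, and the number of labeled 6-regular graphs is $n^{3n}2^{\pm O(n)}$.

Say that a graph is \emph{$(\eta,\gamma)$-sparse} if every set of $s\le\gamma n$ vertices spans at most $(1+\eta)s$ edges. For each $0<\eta<1$ there is a $\gamma>0$ such that almost every 6-regular graph is $(\eta,\gamma)$-sparse. Indeed, the expected number of violating $s$-sets in the pairing model is at most $(en/s)^s2^{6s}(2s/n)^{(1+\eta)s}$, and for small $\gamma$ the sum of these terms over $1\le s\le\gamma n$ tends to zero.

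Fix $\eta$, $\gamma$, and $3/2\le\beta<8/5$; implied constants in this section may depend on them. In the next four lemmas we consider a 3-bend drawing of an $(\eta,\gamma)$-sparse 6-regular graph, with $n$ large, in a box of $a\times b\times c$ grid points, where $abc\le n^\beta$.

\begin{lemma}
\label{lem:sides}
Each of $a$, $b$, and $c$ is $O(n^{\beta-1})$.
\end{lemma}

\begin{proof}
Order the grid points lexicographically, and take an initial part of this order containing exactly $\lfloor\gamma n\rfloor$ vertices. By sparseness, at least $2\lfloor\gamma n\rfloor$ graph edges leave it. At most $bc+c+1$ unit grid edges leave it. So $bc=\Omega(n)$ and $a=O(n^{\beta-1})$. The other axes are symmetric.
\end{proof}

Partition the range of $x$-coordinates into at most $k=\lceil2/\gamma\rceil+1$ intervals of integers, each of which either is a single value or contains the $x$-coordinates of at most $\gamma n$ vertices. To do so, sort the vertices by $x$-coordinate, make a singleton of the coordinate of every $\lceil\gamma n\rceil$th vertex, and use the gaps as the remaining intervals. Do the same for $y$ and $z$. A segment is \emph{long} if its ends lie in different intervals of the axis to which it is parallel.

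We \emph{mark} every vertex. On each edge with two bends we mark either bend, and on each edge with three bends we mark the middle one. There are at most $4n$ marks, and they cut the edges into \emph{pieces} with at most one bend each. A \emph{corner} is a mark at which two perpendicular long segments end. The pair of directions in which they leave it is a \emph{type} of the corner. There are twelve types, and a corner may have several. A \emph{cell} of a grid plane is the product of two intervals, one for each axis parallel to the plane.

\begin{lemma}
\label{lem:chain}
The corners of type $(+x,+y)$ in one cell of an $xy$-parallel plane form a sequence that strictly increases in both $x$ and $y$. The symmetric statements hold for the other types.
\end{lemma}

\begin{proof}
Otherwise there are two such corners $p\ne q$ with $p_x\le q_x$ and $p_y\ge q_y$. The segment leaving $p$ in direction $+x$ and the segment leaving $q$ in direction $+y$ both continue out of the cell. So the point $(q_x,p_y)$ of this plane lies on both, and is interior to at least one of them. This is impossible in a drawing.
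\end{proof}

\begin{lemma}
\label{lem:corners}
There are at least $(1-7\eta)n$ corners.
\end{lemma}

\begin{proof}
An edge with no long $x$-parallel segment stays in the slab defined by one $x$-interval. If a slab has $s\le\gamma n$ vertices, it contains at most $(1+\eta)s$ edges. If it has $s>\gamma n$ vertices, it is a single plane, and the edges contained in it form a planar graph. By the planar separator theorem~\cite{LT}, removing $O(\sqrt n)$ vertices from this graph leaves components with at most $\gamma n$ vertices each. So it has at most $(1+\eta)s+O(\sqrt n)$ edges. Summing over the slabs, at least $(2-2\eta)n$ of the $3n$ edges have a long $x$-parallel segment. Over all three axes, there are at least $(6-6\eta)n$ long segments.

Let $T$ be the number of vertices incident with four or more long segments. At such a vertex, two of these segments are opposite and a third is perpendicular to them. Suppose that their directions are $+x$, $-x$, and $+y$. By Lemma~\ref{lem:chain}, the vertices with these directions in one cell form both a strictly increasing and a strictly decreasing sequence, so there is at most one. Hence $T\le12k^2\max(a,b,c)$, which is $o(n)$ by Lemma~\ref{lem:sides}.

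Let $A$ be the number of corners at vertices and $B$ the number at bends. A vertex incident with three long segments is a corner, so at most $2n+A+3T$ long segments are incident with vertices. Each edge has at most two other segments. If it has two and both are long, they meet at its marked bend, which is then a corner. Thus
\[
(6-6\eta)n\ \le\ (2n+A+3T)+(3n+B),
\]
and the result follows.
\end{proof}

Give each mark a \emph{label}, recording whether it is a vertex and, for each of the six directions, whether a piece leaves in that direction, and if so whether and in which direction it turns. There are $O(1)$ possible labels.

\begin{lemma}
\label{lem:decode}
The positions and labels of the marks determine the drawing.
\end{lemma}

\begin{proof}
A straight piece ends at the next mark on its line. We recover the bent pieces separately for each plane and each of the four orientations in that plane. By symmetry, consider pieces that go right from a mark $p$ and then up to a mark $q$, in an $xy$-parallel plane. The labels identify the set $P$ of their left ends and the set $Q$ of their upper ends.

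Process the marks $q\in Q$ from left to right, breaking ties arbitrarily. We claim that the partner $p$ of $q$ is the unique highest unmatched mark of $P$ that lies strictly below and to the left of $q$. For suppose that another such mark $p'$ has $p'_y\ge p_y$. Its partner is processed after $q$, so its piece contains the point $(q_x,p'_y)$. This is an unmarked point of the piece from $p$ to $q$, a contradiction. So all the pieces are determined, and joining them at the marked bends gives the edges.
\end{proof}

\begin{theorem}
\label{thm:three}
For every $\beta<8/5$, almost every 6-regular graph has no 3-bend drawing of volume at most $n^\beta$.
\end{theorem}

\begin{proof}
We may assume $\beta\ge3/2$. Choose $\eta>0$ with $5\beta-6+4\eta<2$, and choose $\gamma$ so that almost every 6-regular graph is $(\eta,\gamma)$-sparse. We count, up to translation, the drawings to which the preceding lemmas apply, with vertices unnamed. We use the inequality $\binom Nm\le(eN/m)^m\le e^n(N/n)^m$.

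Assign to each corner one of its types. There are $n^{O(1)}$ choices for the box, the intervals, the number of marks, and the number of corners assigned to each type.

Suppose that $m$ corners are assigned the type $(+x,+y)$. For each one, form the triple consisting of its $x$-coordinate, its $z$-coordinate, and its $y$-interval, and also the triple consisting of its $y$-coordinate, its $z$-coordinate, and its $x$-interval. By Lemma~\ref{lem:chain}, this gives two sets of exactly $m$ triples. These sets determine the corners: in each cell, pair the $x$-coordinates with the $y$-coordinates in increasing order. By Lemma~\ref{lem:sides}, the number of possibilities is at most
\[
\binom{kac}{m}\binom{kbc}{m}\ \le\ e^{2n}\left(\frac{k^2\cdot abc\cdot c}{n^2}\right)^{m}\ \le\ 2^{O(n)}n^{(2\beta-3)m}.
\]
The same bound holds for each other type. A set of $m$ marks that are not corners can be chosen in at most $\binom{abc}{m}\le e^nn^{(\beta-1)m}$ ways, and the labels in $2^{O(n)}$ ways.

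By Lemma~\ref{lem:decode}, the number of drawings with $q$ corners is therefore at most $2^{O(n)}n^E$, where
\[
E=(2\beta-3)q+(\beta-1)(4n-q)=4(\beta-1)n-(2-\beta)q.
\]
Lemma~\ref{lem:corners} gives $E\le(5\beta-6+4\eta)n=(2-\varepsilon)n$ for a fixed $\varepsilon>0$. Each drawing represents at most $n!$ labeled graphs. So at most $2^{O(n)}n^{(3-\varepsilon)n}$ sparse labeled graphs have such a drawing, a vanishing proportion of all 6-regular graphs.
\end{proof}

\section{Drawing with two bends}

In any drawing of a 6-regular graph, the edge that leaves a highest vertex through its upward port has at least two bends. If it has exactly two, its endpoints share a coordinate. So the general position drawings used by Wood~\cite{WoodGP} for degree five, in which no two vertices share a coordinate, cannot work for these graphs. We keep most vertices in general position inside a cube, and put the others outside it, using the following construction. For now, we allow real coordinates.

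\begin{lemma}
\label{lem:gadget}
Suppose that six points of $(0,1)^3$ have distinct $y$-coordinates and distinct $z$-coordinates, and let $X\ge2$. Then they can be joined to a new vertex by noncrossing 2-bend paths that all start in direction $+x$. The second and third segments lie in $[X-\frac13,X+\frac13]\times(0,1)^2$, and every point on them shares its $y$- or $z$-coordinate with one of the six points.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the points with least and greatest $y$-coordinate, and name the others $u,c,w,d$ in order of increasing $z$-coordinate. Put the new vertex at $p=(X,u_y,w_z)$, and use these paths:
\[
\begin{array}{llll@{\qquad}l}
v,\ &(X,v_y,v_z),&(X,v_y,w_z),&p&\text{for }v=a,b;\\[2pt]
v,&(X,v_y,v_z),&(X,u_y,v_z),&p&\text{for }v=c,d;\\[2pt]
u,&(X+\frac13,u_y,u_z),\ &(X+\frac13,u_y,w_z),\ &p;\\[2pt]
w,&(X-\frac13,w_y,w_z),&(X-\frac13,u_y,w_z),&p.
\end{array}
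\]
They enter $p$ through six different ports. In the plane $x=X$, the paths from $a$ and $b$ lie on opposite sides of $y=u_y$, and those from $c$ and $d$ lie on opposite sides of $z=w_z$. The latter two stay strictly between $y=a_y$ and $y=b_y$, and reach $z=w_z$ only at $p$. So these four paths meet in this plane only at $p$. The second and third segments of the paths from $u$ and $w$ lie on opposite sides of the plane.

Because the coordinates are distinct, the only first segments that could meet another path are those of $w$ and $u$, and only in the plane $x=X$. The first segment from $w$ stops before that plane. The one from $u$ crosses it on the line $y=u_y$, but below the part $c_z\le z\le d_z$ that is in use.
\end{proof}

Call a graph \emph{locally sparse} if, for every vertex, the subgraph induced by the vertices within distance 150 of it has at most one cycle. Let $G$ be 6-regular and locally sparse. Orient and color its edges as in Section~\ref{sec:four}. On each edge of color $i$, label the tail end with axis $i$ and the head end with axis $i+1$. At every vertex, exactly two edges have label $i$, and their opposite ends have the two other labels.

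A \emph{pole system} is a set of vertices, the \emph{poles}, at pairwise distance at least five and lying on no cycle of length three or four, each with a \emph{direction} in $\{\pm x,\pm y,\pm z\}$. The remaining vertices are \emph{ordinary}. No vertex is adjacent to two poles. Two distinct vertices that are adjacent to poles are not adjacent to each other, and have no common ordinary neighbor.

A pole system modifies the labels as follows. Suppose that a pole $p$ has direction $\pm i$, and that an edge $ap$ has label $j\ne i$ at $a$. There is one edge that has label $i$ at $a$ and the third label at its other end. Exchange the labels of these two edges at $a$. The other end of the second edge is ordinary and is not adjacent to a pole, so its label does not change. After all these exchanges:
\begin{itemize}
\item each ordinary vertex has each label twice;
\item each edge between ordinary vertices has different labels at its two ends; and
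\item each edge to a pole of direction $\pm i$ has label $i$ at its ordinary end.
\end{itemize}
Let $D_i$ be the digraph with arcs from every ordinary vertex along the two edges that have label $i$ at that vertex. Different arcs of $D_i$ use different edges of $G$, and at least one of the two arcs from each ordinary vertex leads to an ordinary vertex.

\begin{lemma}
\label{lem:poles}
There is a pole system with the following property. For every ordinary vertex $v$, axis $i$, and direction $d=\pm i$, some path in $D_i$ leads from $v$ to a pole of direction $d$ while staying within distance 145 of $v$ in $G$.
\end{lemma}

\begin{proof}
Give each vertex an independent random \emph{state}: with probability $\pi=5^{-16}$ it is a \emph{candidate}, with a uniformly random direction. The poles are the candidates that lie on no cycle of length at most four and have no other candidate within distance four. The labels at a vertex are determined by the states within distance five of it. Fix $v$ and $d=\pm i$. The bad event, that $v$ is ordinary but has no path as required, is determined by the states within distance 150 of $v$.

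Let $R=135$. Condition on the states within distance $R+4$ of $v$, and assume that $v$ is ordinary. For $0\le j\le R$, let $W_j$ be the set of ordinary vertices reached from $v$ by paths in $D_i$ whose vertices, except possibly the last, are at distance less than $j$ from $v$. These sets are determined by the conditioning. Let $A_j$ consist of the members of $W_j$ at distance less than $j$.

If a vertex of $A_j$ has an arc to a pole, then its other arc leads to a vertex of $W_j$ that is not adjacent to a pole. Different such vertices lead to different members of $W_j$, so there are at most $|W_j|/2$ of them. Thus $W_j$ spans at least $2|A_j|-|W_j|/2$ edges. By local sparseness it spans at most $|W_j|$, so $|A_j|\le\frac34|W_j|$. Since $W_{j-1}\subseteq A_j$, we get $|W_R|\ge(4/3)^R$. At least $(4/3)^R/4$ vertices $w\in W_R$ are therefore at distance exactly $R$ from $v$.

Take a breadth-first tree of the ball of radius $150=R+15$ around $v$, and for each such $w$ let $T_w$ be the subtree rooted at $w$. The ball has at most one non-tree edge. Discard the at most two subtrees that contain its ends. In a remaining subtree $T_w$, the states at depths 5 through 15 are still unconditioned. Together with the conditioned states, they determine the poles and labels at depths up to 10 in $T_w$.

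Suppose first that $T_w$ has no candidates at depths 5 through 15. There is an arc of $D_i$ into $w$ from its parent, and no edge is used by two arcs. So we can follow arcs from $w$ down the tree, through ordinary vertices, to a vertex $u$ at depth 10. Now change $u$ into a candidate of direction $d$. It becomes a pole, no other pole is affected, and the path to $u$ remains in $D_i$.

We have found one assignment of states to fewer than $5^{16}/4$ vertices of $T_w$ that prevents the bad event. It has probability at least $(\pi/6)(3/4)=\pi/8$. These assignments occur independently for different $w$, so the bad event has probability at most
\[
\exp\left(-\frac\pi8\left(\frac{(4/3)^{135}}4-2\right)\right)<e^{-10000}.
\]
Each bad event shares variables with fewer than $6^{302}<e^{600}$ others, and the local lemma completes the proof.
\end{proof}

Fix such a pole system. Given positions for the ordinary vertices, call an assignment of their ports to their edges \emph{proper} if it meets three conditions. Each port is used once. Each edge to a pole uses the port in that pole's direction. Each edge between ordinary vertices uses ports on two different axes, each pointing toward the other endpoint; for instance, $uv$ may use port $+x$ at $u$ only if $v_x>u_x$.

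We find positions by means of discrete harmonic functions. This method was used for directed $st$-numberings by Cheriyan and Reif~\cite{CR}, and for orthogonal drawings in general position by Felsner, Kaufmann, and Valtr~\cite{FKV}.

\begin{lemma}
\label{lem:place}
The ordinary vertices can be placed in $(0,1)^3$, with no two sharing a coordinate, so that a proper assignment exists.
\end{lemma}

\begin{proof}
Fix an axis $i$. We first show that, for distinct ordinary vertices $v$ and $t$, there is a path from $v$ to a pole in $D_i-t$. If not, let $S$ be the set reachable from $v$ in $D_i-t$. For each vertex of $S$, the paths given by Lemma~\ref{lem:poles} pass through $t$, so $S$ lies within distance 145 of $t$. The set $S\cup\{t\}$ spans at least $2|S|$ edges, and by local sparseness at most $|S|+1$. So $S=\{v\}$ and both arcs from $v$ lead to $t$, which is impossible in a simple graph.

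Delete from $D_i$ the poles of the other axes, which are isolated. Merge the poles of direction $-i$ into a sink $s^-$, and those of direction $+i$ into a sink $s^+$. Every ordinary vertex can reach both sinks. With the previous paragraph, this shows that after any one vertex is deleted, every remaining vertex can reach a sink. By Menger's theorem, any two distinct vertices $u,v$ are joined to $\{s^-,s^+\}$ by two disjoint paths, possibly of length zero.

Give the two arcs from each ordinary vertex positive probabilities summing to one. Let $h(v)$ be the probability that the resulting random walk from $v$ ends at $s^+$; it is a rational function of the arc probabilities. As the probabilities along the two disjoint paths tend to one, $|h(u)-h(v)|$ tends to one. So $h(u)-h(v)$ is not identically zero, and for generic probabilities all the values of $h$ are distinct. Then the value at each ordinary vertex is strictly between the values at its two out-neighbors.

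Use $h$ as the $i$th coordinate. At each ordinary vertex, give port $+i$ to the arc on which $h$ increases, and port $-i$ to the other arc. Doing this for all three axes gives a proper assignment.
\end{proof}

\begin{theorem}
\label{thm:two}
Every locally sparse 6-regular graph has a 2-bend drawing in a cube of side $O(n)$.
\end{theorem}

\begin{proof}
Place the ordinary vertices by Lemma~\ref{lem:place}. A proper assignment determines a 2-bend path for each edge between ordinary vertices. If $uv$ uses an $x$-port at $u$ and a $y$-port at $v$, this path is
\[
u,\quad(v_x,u_y,u_z),\quad(v_x,u_y,v_z),\quad v,
\]
and the other cases are symmetric. Edges to poles run straight from their ports to the boundary of the unit cube. We remove crossings by exchanging ports, as in~\cite{WoodGP}. Precisely, choose a proper assignment that maximizes the total length of the first and last segments of the edges between ordinary vertices.

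Suppose that two paths share a point $p$ of the cube. For each path, at least two coordinates of $p$ are coordinates of its ordinary endpoints. By general position, the paths have a common ordinary endpoint $u$ that shares a coordinate with $p$. If it shares two, then $p$ is on the segments of both paths incident with $u$, and so $p=u$. Otherwise the edges are $uv$ and $uw$ for distinct ordinary vertices $v$ and $w$, and after renaming the axes, $p=(v_x,u_y,w_z)$.

In this case $p$ is interior to both middle segments. So $uv$ uses an $x$-port at $u$, $uw$ uses a $z$-port at $u$, and both use $y$-ports at their other ends. Moreover, $w_z$ is strictly between $u_z$ and $v_z$, and $v_x$ is strictly between $u_x$ and $w_x$. Exchanging the two ports at $u$ therefore keeps the assignment proper. It lengthens both segments at $u$ and preserves the segments at $v$ and $w$, contradicting maximality.

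Complete the edges to each pole by Lemma~\ref{lem:gadget}, rotated to the pole's direction, using a different integer $X$ for each pole. Outside the cube, paths to poles of different directions lie in disjoint regions. Consider two poles of the same direction, say $+x$. The second and third segments of their paths lie in disjoint ranges of $x$. Also, the first segments for one pole miss all the paths of the other, because the poles have no common neighbor and the ordinary vertices are in general position.

So there are no crossings. Replacing each coordinate of a vertex or bend by its rank on that axis gives a grid drawing of side $O(n)$.
\end{proof}

\begin{corollary}
\label{cor:two}
Almost every 6-regular graph has a 2-bend drawing. So does every graph of maximum degree at most six and girth at least 302.
\end{corollary}

\begin{proof}
For any fixed size bound, almost every 6-regular graph has no subgraph within that bound with more edges than vertices~\cite{Wor}. So almost every 6-regular graph is locally sparse.

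A graph $G$ of girth at least 302 is locally sparse. If it is not 6-regular, let $D=\sum_v(6-\deg v)$, and take a $D$-regular graph $H$ of girth at least 302~\cite{ES}. Replace each vertex of $H$ by a copy of $G$, and attach the edges of $H$ so that all degrees become six. A cycle that uses these edges projects to a closed trail in $H$, so the new graph still has girth at least 302. Draw it by Theorem~\ref{thm:two}, and keep one copy of $G$.
\end{proof}

\section{Conclusions}

Four bends per edge are necessary and sufficient to draw all graphs of maximum degree six in volume $O(n^{3/2})$. A typical 6-regular graph needs exactly two bends per edge to be drawn at all, and exactly four to be drawn within a constant factor of its minimum volume. Several questions remain.

\begin{itemize}
\item The worst-case volume of 3-bend drawings lies between $n^{8/5-o(1)}$ and $O(n^3)$. What is the correct exponent?

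\item The 2-bends problem remains open for graphs with many short cycles. Lemma~\ref{lem:gadget} needs no sparseness assumption, but our choice of poles does. Can it be replaced by an argument that allows poles to be close together or adjacent?

\item The count in Theorem~\ref{thm:three} depends on the degree being six. How many bends are needed for optimal volume when the maximum degree is three, four, or five?

\item The constant in Lemma~\ref{lem:spread} is very large. Is there a direct construction of approximate $xyz$ coordinates that gives 4-bend drawings of practical size?
\end{itemize}

\end{document}
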